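\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\CC}{\mathbf C}
\newcommand{\RR}{\mathbf R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathsf i}
\newcommand{\rd}{\mathrm{rd}}
\newcommand{\md}{\mathrm{mod}}
\newcommand{\rmid}{\mathrm{mid}}
\newcommand{\sB}{\mathsf B}
\newcommand{\sP}{\mathsf P}
\newcommand{\sS}{\mathsf S}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\St}{St}

\begin{document}
\title[An elementary proof of the quadratic relations]{An elementary proof of the quadratic relations between periods of good connections}
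\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fresán, Sabbah and Yu established quadratic relations between the periods of a good meromorphic flat bundle on a compact complex manifold. We give a short proof of their theorem, including its local statements. It starts from the formal decomposition at a point, and it requires no canonical lattice theorem, no asymptotic expansions and no currents.
\end{abstract}
\maketitle

\section{Introduction}

On a compact Riemann surface, the integral of the product of two closed $1$-forms is a bilinear expression in their periods. If $\sP$ is the period matrix, $\sB$ the intersection matrix of the cycles and $\sS$ the matrix of $(2\pi\ii)^{-1}\int\eta\wedge\omega$, this reads
\[
-2\pi\ii\,\sB=\sP\cdot\sS^{-1}\cdot{}^t\sP .
\]
Twisted versions were found by Cho and Matsumoto \cite{CM} for regular singularities, and by Majima, Matsumoto and Takayama \cite{MMT} for irregular connections of rank one. Using the rapid decay homology of Bloch--Esnault \cite{BE} and Hien \cite{Hien}, Fresán, Sabbah and Yu \cite[\S2.6]{FSY} proved such a formula for good meromorphic flat bundles of any rank in any dimension.

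The local part of their proof is quoted from Sabbah, Hien and Mochizuki (see \cite{Sab00,Hien,Moc11,Moc14}). It depends on Majima's asymptotic analysis in several variables \cite{Maj} and on the theory of good lattices \cite{Mal,Moc11}. The global part compares sheaves of forms, of currents and of singular chains. Later, Hepler and Hohl \cite{HH} extended the underlying duality to all holonomic modules by means of enhanced ind-sheaves; see also \cite{Sab26}.

The purpose of this article is to prove the theorem without these tools. The main point is that one only needs a diagonalizing frame of moderate growth, with no asymptotic expansion. Such a frame is obtained in three steps.
\begin{itemize}
\item Two explicit differential operators turn a truncated formal basis into a convergent one, in which the connection is diagonal up to a logarithmic term.
\item A differential inequality and the compactness of a Grassmannian make the connection triangular on a sector.
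\item Integration in one real variable at a time removes the terms above the diagonal. The same integration gives the Poincaré lemma.
\end{itemize}
Perfectness of the pairings then follows from a Mayer--Vietoris argument, and the quadratic relations from Stokes' formula. Apart from textbook material, we quote only the normal form of a formal \emph{regular} connection and a triangulation theorem.

\subsubsection*{Contents and organization}
Section \ref{sec:statement} states the theorem. Section \ref{sec:local} contains the local analysis. Its conclusions are known from the works above, and our contribution lies in the proofs, which borrow several classical devices. Polynomials in the connection serve as approximate projectors in the formal theory \cite{GL,Ked}. Invariant cones come from the theory of exponential dichotomies \cite{Cop}; see \cite{CGM} for a related theorem of Levinson type in one complex variable. Integration along paths on which an exponential is monotone is standard in asymptotic analysis.

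Section \ref{sec:global} is global. The local reason for duality, a pair of complementary open subsets of the boundary, is Hien's \cite{Hien}. The passage from local to global follows Weil \cite{Weil} and Bott--Tu \cite{BT}. The appendix recalls how \v Cech--de Rham cochains are integrated over dual cells, a technique of Lehmann and Suwa (see \cite{Suwa}).

\section{Pairings for good meromorphic flat bundles}\label{sec:statement}

\subsection{Setting and notation}
Let $X$ be a compact complex manifold of dimension $n$, let $D$ be a normal crossing divisor, and let $(\cV,\nabla)$ be a coherent $\cO_X(*D)$-module with integrable connection. We write $\cV^\vee$ for its dual. The symbol $(\cdot\,|\,\cdot)$ denotes the natural pairing, combined with the wedge product when applied to forms. The real oriented blow-up $M$ of $X$ along the components of $D$ is a compact oriented real analytic manifold with corners. Its interior is $j\colon M^\circ=X\smallsetminus D\hookrightarrow M$.

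\subsubsection*{Growth conditions}
In a chart where $D=\{x_1\cdots x_\ell=0\}$, we put
\[
x_i=e^{-s_i},\quad s_i=\rho_i+\ii\theta_i,\quad r_i=e^{-\rho_i}\quad(i\le\ell),\qquad y=(x_{\ell+1},\dots,x_n),\qquad|\rho|=\textstyle\sum\rho_i,
\]
so that $(r,\theta,y)$ are local coordinates on $M$. A $C^\infty$ function on $M^\circ$ has \emph{moderate growth} near a point of $\partial M$ if each of its derivatives in $(\rho,\theta,y)$ is $O(e^{N|\rho|})$ there for some $N$. It has \emph{rapid decay} if this holds for all $N\in\mathbf Z$.

Throughout, $(a,b)$ stands for either $(\rd,\md)$ or $(\md,\rd)$. The $\cV$-valued $C^\infty$ forms satisfying condition $a$ form a complex $\DR^a(\cV)$ of fine sheaves on $M$. We denote by $\cV^a$ its sheaf of horizontal sections, and by $H^r_a(\cV)$ the cohomology of its global sections.

\subsubsection*{Goodness}
Call a meromorphic germ \emph{monomial} if it equals $x^{-m}u$ with $m\in\mathbf N^\ell\smallsetminus\{0\}$ and $u$ a holomorphic unit. As in \cite{FSY}, we say that $\cV$ is \emph{good} if, at each point of $D$ and after a ramification of $x_1,\dots,x_\ell$, there is a finite set $\Phi$ of germs in $\cO(*D)$ such that
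\begin{itemize}
\item the formal completion of $\cV$ at the point is a direct sum of free modules indexed by $\varphi\in\Phi$, on which $\nabla-\dd\varphi$ has regular singularities;
\item the difference of any two distinct elements of $\Phi\cup\{0\}$ is monomial.
\end{itemize}
We use regularity in its usual form: a formal regular connection has a basis in which its matrix is $\sum_{i\le\ell}C_i\,\dd x_i/x_i$, with constant commuting $C_i$ (see \cite{GL} or \cite[\S4.1]{Ked}). If $\cV$ is good, so is $\cV^\vee$.

\subsubsection*{The pairings}
For a sheaf $\cF$ and an open set $\Omega\subset M$, let $H_r(\Omega;\cF)$ be the homology of the complex of finite sums $\sum\sigma\otimes v$, modulo simplices contained in $\partial M$. Here $\sigma$ is a $C^1$ singular simplex in $\Omega$ and $v$ is a section of $\cF$ on its image. We set $H_r^a(\cV)=H_r(M;\cV^a)$.

The product of a moderate function and a function with rapid decay is smooth on $M$ and vanishes on $\partial M$. By Stokes' formula, we therefore have pairings
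\begin{align*}
\sS&\colon H^{2n-r}_a(\cV)\otimes H^r_b(\cV^\vee)\to\CC,&\sS(\eta,\omega)&=(2\pi\ii)^{-n}\textstyle\int_M(\eta\,|\,\omega),\\
\sP&\colon H_r^a(\cV)\otimes H^r_b(\cV^\vee)\to\CC,&\sP(\sigma\otimes v,\omega)&=\textstyle\int_\sigma(v\,|\,\omega),\\
\sP'&\colon H_{2n-r}^b(\cV^\vee)\otimes H^{2n-r}_a(\cV)\to\CC,&\sP'(\sigma\otimes w,\eta)&=\textstyle\int_\sigma(\eta\,|\,w).
\end{align*}
An oriented $r$-simplex $\sigma$ of a triangulation of $M$ has a barycenter $\hat\sigma$ and a dual cell $\sigma^*$. We orient $\sigma^*$ so that $\sigma^*\times\sigma$ is positive; then $\sigma\times\sigma^*$ has sign $(-1)^r$. The intersection number of a simplicial cycle and a dual cycle is thus
\begin{equation}\label{eq:B}
\sB\Bigl(\sum\sigma\otimes v_\sigma,\sum\sigma^*\otimes w_\sigma\Bigr)=(-1)^r\sum_\sigma(v_\sigma\,|\,w_\sigma)(\hat\sigma).
\end{equation}

\subsection{The quadratic relations}
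For $U$ open, $\CC_U$ denotes the constant sheaf on $U$ extended by zero.

\begin{thm}[Fresán--Sabbah--Yu]\label{th:main}
Assume that $\cV$ is good.
\begin{enumerate}
\item The complex $\DR^a(\cV)$ is a resolution of $\cV^a$.
\item The pairing $\cV^a\otimes\cV^{\vee b}\to j_!\CC$ is perfect: it induces an isomorphism $\cV^{\vee b}\simeq R\mathcal Hom(\cV^a,j_!\CC)$.
\item There is a triangulation of $(M,\partial M)$ with the following properties. Each closed simplex $\sigma$ is a retract of a neighbourhood on which $\cV^a$ is a direct sum of sheaves $\CC_U$, with $\sigma\smallsetminus U$ a possibly empty face of $\sigma$. Every class in $H^a_r(\cV)$ contains a simplicial cycle, every class in $H^b_{2n-r}(\cV^\vee)$ contains a dual cycle, and \eqref{eq:B} depends only on the classes.
\item The pairings $\sS,\sP,\sP',\sB$ are perfect pairings of finite-dimensional spaces. Their matrices in any bases satisfy
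\begin{equation}\label{eq:quad}
(-1)^r(2\pi\ii)^n\,\sB=\sP\cdot\sS^{-1}\cdot{}^t\sP'.
\end{equation}
\end{enumerate}
\end{thm}

The \emph{middle} spaces $H^r_\rmid$ and $H_r^\rmid$ are the images of the natural maps from the rapid decay spaces to the moderate ones.

\begin{cor}[Middle quadratic relations]\label{cor:mid}
Suppose moreover that $\cV$ is identified with $\cV^\vee$ by a flat non-degenerate $\pm$-symmetric pairing. The pairings above induce perfect pairings between the middle spaces, and
\[
\pm(-1)^r(2\pi\ii)^n\,\sB_r^\rmid=\sP_r^\rmid\cdot(\sS^{2n-r}_\rmid)^{-1}\cdot{}^t\sP_{2n-r}^\rmid,
\]
where the index is the degree of the first argument. In particular,
\[
\pm(-2\pi\ii)^n\,\sB_n^\rmid=\sP_n^\rmid\cdot(\sS^n_\rmid)^{-1}\cdot{}^t\sP_n^\rmid .
\]
\end{cor}

\begin{remark}
As in \cite{FSY}, the pairings are defined on $C^\infty$ forms. The $\bar\partial$-complexes with either growth condition resolve the corresponding sheaves of holomorphic functions \cite[\S II.1.1]{Sab00}, so the statements can also be read on holomorphic de Rham complexes. The proof does not use this translation.
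\end{remark}

\section{Local structure on the real blow-up}\label{sec:local}

We fix a point $p\in\partial M$, with coordinates $r=0$, $\theta=\theta^0$, $y=0$. A ramification only rescales the $s_i$, so it does not affect the growth conditions near $p$. We may therefore work in the ramified coordinates.

\subsection{The case of rank one}
Let $\varphi$ be zero or monomial. In the second case we absorb the unit into a coordinate, say $x_1$ with $m_1>0$. Then $\varphi=x^{-m}$ and
\[
h:=\operatorname{Re}\varphi=c\,e^{m\cdot\rho},\qquad c=\cos(m\cdot\theta).
\]

\begin{lemma}[Poincaré lemma]\label{lem:poincare}
For either growth condition, the complex of germs of forms at $p$ with differential $\dd+\dd\varphi$ is exact in positive degrees.
\end{lemma}

\begin{proof}
The derivatives of $\varphi$ are moderate. Multiplication by $e^\varphi$ therefore identifies our complex with the ordinary de Rham complex of forms whose coefficients have all their derivatives $O(e^{h+N|\rho|})$. In the moderate case this is required for some $N\ge1$ depending on the derivative; in the rapid decay case, for all $N\le-1$. Call such forms \emph{admissible}.

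If $c(p)\ne0$, replace $\rho_1$ with $\rho_1+m_1^{-1}\log|c|$. If $c(p)=0$, replace $\theta_1$ with $c$. Thus we may assume, also when $\varphi=0$, that $h=c\,e^{m\cdot\rho}$ where $c$ is either a constant or a coordinate. We work on a closed box, in which each $\rho_i$ ranges over a half-line in $\RR_+$ and each other real coordinate over a compact interval. We argue by induction on the number of variables, the case of a point being trivial.

Choose a variable $t$, taking $t=c$ if $c$ is a coordinate. Let $t_0\le\infty$ be the end of its interval towards which $h$ decreases. If $h$ does not depend on $t$, take a finite end, except when $t$ is some $\rho_i$ in the rapid decay case, where we take $t_0=\infty$. With $N$ as above, the weight $w=h+N|\rho|$ satisfies
\begin{equation}\label{eq:weight}
w(\tau)\le w(t)-|t-\tau|+C_N\qquad\text{for $\tau$ between $t_0$ and $t$},
\end{equation}
uniformly in the other variables. Indeed, this is clear if the interval is compact. If $t=\rho_i$ and $h$ does not depend on $t$, it follows from the sign of $N$. In the remaining case it follows from $|\partial_th|\ge|c|\,e^t$, where $c$ is a non-zero constant.

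Set $K\omega=\int_{t_0}^t\iota_{\partial_t}\omega$. This integration commutes with the other partial derivatives and is undone by $\partial_t$. Hence $K$ preserves admissibility, by \eqref{eq:weight}. For a closed admissible $\omega$ of positive degree, we have
\[
\omega=\dd K\omega+\omega|_{t=t_0}.
\]
If $t_0=\infty$, the last term is zero by \eqref{eq:weight}. Otherwise, by induction, it has an admissible primitive on the face $t=t_0$. This primitive is admissible on the whole box, by \eqref{eq:weight} with $\tau=t_0$.
\end{proof}

Let $S^+_\varphi$ be the set of boundary points near which $e^{-\varphi}$ has rapid decay. Let $S^-_\varphi$ be the set of those near which $e^{\varphi}$ is moderate.

\begin{lemma}\label{lem:sides}
Near $p$, the sets $S^\pm_\varphi$ are subanalytic, and they are the two sides of a locally flat, possibly empty, topological hypersurface of $\partial M$.
\end{lemma}

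\begin{proof}
If $\varphi=0$, then $S^+_\varphi$ is empty and $S^-_\varphi$ is the whole boundary. Otherwise, define on $\partial M$
\[
g=\min_{m_i=0}r_i-\min_{m_i>0}r_i,\qquad\kappa=\min(g,c),
\]
with $\min\varnothing=+\infty$. Where $g>0$, the function $\varphi$ has a pole along every branch of $D$ through the point. Where $g<0$, it has no pole. Hence $\{\pm\kappa>0\}\subset S^\pm_\varphi$.

The projection identifies $\partial(\RR_+^\ell)$ topologically with $\RR^\ell/\RR(1,\dots,1)$. In these coordinates $g$, when finite, increases strictly if the same amount is added to all $r_i$ with $m_i=0$. Near a zero of $c$, a suitable translation of $\theta$ increases $c$ strictly. So, near each of its zeros, $\kappa$ is strictly increasing in a constant direction, and is therefore one of a system of topological coordinates.

In particular, every zero of $\kappa$ lies in the closure of both sets $\{\pm\kappa>0\}$. The sets $S^\pm_\varphi$ are open, and they are disjoint because $e^{-\varphi}e^\varphi=1$. It follows that $S^\pm_\varphi=\{\pm\kappa>0\}$.
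\end{proof}

\subsection{A convergent basis}
Let $\cO$ be the ring of convergent power series, $\widehat\cO$ its completion, and $\mathfrak m$ the maximal ideal of $\widehat\cO$. Put $f=x_1\cdots x_\ell$, and let $V$ be the stalk of $\cV$ after ramification. Since $\widehat\cO$ is faithfully flat over $\cO$, we have $V\subset\widehat V=\widehat\cO\otimes V$ and $\cO[1/f]\cap\widehat\cO=\cO$.

\begin{prop}\label{prop:basis}
The $\cO[1/f]$-module $V$ has a basis in which the matrix of $\nabla$ is $\dd\Delta+A$, where $\Delta=\operatorname{diag}(\varphi_j)$ with $\varphi_j\in\Phi$, and $A$ has logarithmic poles.
\end{prop}

\begin{proof}
The summand of $\widehat V$ indexed by $\varphi$ is $\widehat\cO[1/f]\otimes_\CC W_\varphi$, with $\nabla=\dd\varphi+\sum C_i\,\dd x_i/x_i$ on the vector space $W_\varphi$. We regard the $C_i$ as endomorphisms of $\bigoplus W_\varphi$. After multiplying their common generalized eigenvectors by monomials, we may assume that their eigenvalues have real part in $[0,1)$. Put $L_\varphi=\widehat\cO\,W_\varphi$ and $L=\bigoplus L_\varphi$. For $k\in\mathbf Z^\ell$ and any logarithmic vector field $\zeta$, the operator $\nabla_\zeta-\zeta\varphi$ preserves $x^kL_\varphi$.

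Fix $\varphi\in\Phi$ and $w\in W_\varphi$. For $\psi\neq\varphi$, write $\psi-\varphi=x^{-m_\psi}\cdot\text{unit}$. We shall find $e\in V$ with
\begin{equation}\label{eq:lift}
e\in w+\mathfrak mL_\varphi+\sum_{\psi\ne\varphi}x^{m_\psi}L_\psi .
\end{equation}
This suffices. Indeed, as $w$ runs through bases of all the $W_\varphi$, the elements $e$ form a basis of $L$ by Nakayama's lemma, hence a basis of $V$ by faithful flatness. By \eqref{eq:lift}, $(\nabla_\zeta-\zeta\varphi)e$ lies in $V\cap L$, so its coordinates in this basis belong to $\cO$.

To construct $e$, we replace $\nabla$ with $\nabla-\dd\varphi$ and so assume $\varphi=0$. We put $m_0=0$. We use differential operators in $\nabla$ with coefficients in $\cO[1/f]$; these preserve both $V$ and each summand of $\widehat V$.

\smallskip\noindent\emph{Step 1: the component in $L_0$.}
The module $V$ is generated by elements of $V\cap L$, and their $\widehat\cO$-span contains $f^NL$ for some $N$. Truncating the coefficients shows that every element of $f^NL$ is an $\mathfrak m$-adic limit of elements of $V\cap L$. Let $\pi_i$ be the characteristic polynomial of $C_i$, and set
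\[
\nabla_i=\nabla_{x_i\partial_{x_i}},\qquad b_i(t)=\prod_{k=0}^{N-1}\pi_i(t-k),\qquad
\Theta=\prod_{i\le\ell}x_i^{-N}b_i(\nabla_i)=f^{-N}\prod_{i\le\ell}b_i(\nabla_i).
\]
For every $\psi\in\Phi$, each factor $x_i^{-N}b_i(\nabla_i)$ preserves $L'=L_\psi[x^{-m_\psi}]$. This is clear if $x_i$ divides $x^{m_\psi}$. If it does not, then $\nabla_i$ acts as $k+C_i$ on $x_i^kL'/x_i^{k+1}L'$, so that $b_i(\nabla_i)L'\subset x_i^NL'$. In particular $\Theta$ preserves $L_0$, and
\[
\Theta(\mathfrak m^{N\ell+1}L_0)\subset L_0\cap f^{-N}\mathfrak m^{N\ell+1}L_0=\mathfrak mL_0 .
\]
For $w'\in W_0$ we have $\Theta(f^Nw')=\prod b_i(N+C_i)\,w'$. The matrices $b_i(N+C_i)$ are invertible, since no two eigenvalues of $C_i$ differ by a non-zero integer. Choose $w'$ with $\Theta(f^Nw')=w$, and then $v'\in V\cap L$ congruent to $f^Nw'$ modulo $\mathfrak m^{N\ell+1}L$. For some $K\geq0$, the element $v=\Theta v'$ of $V$ satisfies
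\[
v\in w+\mathfrak mL_0+\sum_{\psi\ne0}x^{-Km_\psi}L_\psi .
\]

\smallskip\noindent\emph{Step 2: the other components.}
The $m_\psi$ are totally ordered for the product order. Indeed, if $m_\psi$ and $m_\chi$ were incomparable, then $-m_\psi$ and $-m_\chi$ would both be minimal exponents of the Laurent series of $\psi-\chi$, which would not be monomial. Number the non-zero elements $\psi_1,\psi_2,\dots$ of $\Phi$ so that $m_{\psi_1}\le m_{\psi_2}\le\cdots$.

Let $E=\sum_{i\le\ell}x_i\partial_{x_i}$. For $\psi\ne0$, the function $E\psi$ is $x^{-m_\psi}$ times a unit. Set $T_\psi=1-(E\psi)^{-1}\nabla_E$. For any $\chi\in\Phi$,
\[
T_\psi=1-\frac{E\chi}{E\psi}-\frac1{E\psi}(\nabla_E-E\chi).
\]
This formula shows that $(T_\psi-1)L_0\subset\mathfrak mL_0$, and that $T_\psi$ maps $x^kL_\chi$
\begin{itemize}
\item into $x^{k+m_\chi}L_\chi$ if $\chi=\psi$;
\item into $x^kL_\chi$ if $m_\chi\le m_\psi$;
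\item into $x^{k-m_\chi}L_\chi$ in all cases.
\end{itemize}
Choose integers $k_j>K+k_1+\dots+k_{j-1}$. Then $e=\prod_jT_{\psi_j}^{k_j}\,v$ satisfies \eqref{eq:lift}.
\end{proof}

\subsection{Diagonalization on a sector}
The sectors
\[
\Sigma_\delta=\{\rho_i>1/\delta,\ |\theta_i-\theta^0_i|<\delta,\ |y|<\delta\}
\]
are the traces on $M^\circ$ of a basis of neighbourhoods of $p$. They are convex in the coordinates $(s,y)$, and in these coordinates a logarithmic form has bounded coefficients. By Cauchy's inequalities, a holomorphic function which is $O(e^{N|\rho|})$ on a sector is moderate near $p$.

\begin{prop}\label{prop:split}
Let $\dd\Delta+A$ be the matrix of an integrable connection on a sector $\Sigma$, with $\Delta$ as in Proposition \ref{prop:basis} and $A$ holomorphic and bounded. Near $p$, it is transformed into $\dd\Delta$ by a change of basis which is moderate and has moderate inverse.
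\end{prop}

\begin{proof}
We argue by induction on the rank. Suppose first that all the $\varphi_j$ are equal. By Gronwall's lemma along segments, a fundamental matrix of $\dd+A$ and its inverse are $O(e^{N|\rho|})$, and this matrix is the required change of basis. From now on the $\varphi_j$ are not all equal.

\smallskip\noindent\emph{Step 1: paths along which the exponents are ordered.}
Write $\mathbf 1=(1,\dots,1)\in\RR^\ell$, fix a small $\varepsilon>0$, and let $q_k=(k\mathbf1+\ii(\theta^0+\varepsilon\mathbf1),0)$. Join a point $z=(s,y)\in\Sigma_\delta$ to $q_k$ by two segments, each run at constant speed. The first goes to $(s+(1+\ii\varepsilon)\mathbf1,y)$ in time $1$, and the second goes on to $q_k$ in time $k$. For $\delta$ small, and $k$ large depending on $z$, the path lies in $\Sigma\cap\{\rho_i>1/\delta\}$, and its second velocity is within $\delta$ of $(\mathbf1,0)$.

Let $\psi=x^{-m}u$ be a non-zero difference of two of the $\varphi_j$. Put $\mu=\sum m_i$ and $\lambda=\mu\,u(0)e^{\ii m\cdot\theta^0}\ne0$. Along the path,
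\[
e^{-m\cdot\rho}\,\frac{\dd\psi}{\dd t}=
\begin{cases}
\lambda(1+\ii\varepsilon)e^{\ii\mu\varepsilon t}+O(\delta)&\text{on the first segment,}\\
\lambda e^{\ii\mu\varepsilon}+O(\delta)&\text{on the second.}
\end{cases}
\]
The factors multiplying $\lambda$ have arguments in a compact subset of $(0,(\mu+1)\varepsilon]$. If $\varepsilon$ was chosen small enough, $\operatorname{Re}(\lambda e^{\ii\vartheta})$ does not vanish for $\vartheta$ in this interval. Hence, for $\delta$ small, the derivative of $\operatorname{Re}\psi$ has one and the same sign on all these paths, and its modulus is at least a positive constant times $e^{1/\delta}$.

Let $\varphi$ be the exponent whose real part has the largest derivative. Put $I=\{j:\varphi_j=\varphi\}$ and let $J$ be the complement. The velocities are bounded, so the value of $A$ on them has norm at most a constant $C$. We fix $\delta$ so small that
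\begin{equation}\label{eq:gap}
\frac{\dd}{\dd t}\operatorname{Re}(\varphi-\varphi_j)\ge2C\qquad(j\in J).
\end{equation}

\smallskip\noindent\emph{Step 2: a flat subbundle.}
Write the coordinates of a horizontal section as $e^{-\varphi}v$, with $v=(v_I,v_J)$. Along one of our paths, $\dot v=(\dot\varphi-\dot\Delta)v-Av$. By \eqref{eq:gap}, the function $F=|v_J|^2-|v_I|^2$ satisfies
\[
\dot F\ge4C|v_J|^2-2C|v|^2=2CF .
\]
So $F(q_k)\le0$ implies $F(z)\le0$.

Let $Y_k$ be the space of horizontal sections on $\Sigma$ with $v_J(q_k)=0$; it has dimension $\#I$. A subsequence converges to some $Y$ in the Grassmannian of the space of horizontal sections. At each $z\in\Sigma_\delta$, the inequality $|v_J|\le|v_I|$ holds on $Y_k$ for all large $k$, hence on $Y$. Thus the flat subbundle spanned by $Y$ is, over $\Sigma_\delta$, the graph $v_J=Gv_I$ of a holomorphic matrix with $\|G\|\le1$.

\smallskip\noindent\emph{Step 3: conclusion.}
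The change of basis $\left(\begin{smallmatrix}1&0\\G&1\end{smallmatrix}\right)$ gives the connection matrix
\[
\begin{pmatrix}\dd\varphi+A_{II}+A_{IJ}G&A_{IJ}\\0&\dd\Delta_J+A_{JJ}-GA_{IJ}\end{pmatrix}.
\]
The induction hypothesis applies to both diagonal blocks. It leads to a matrix $\left(\begin{smallmatrix}\dd\varphi&\beta\\0&\dd\Delta_J\end{smallmatrix}\right)$ with $\beta$ moderate. Integrability says that $\beta_{ij}$ is closed for $\dd+\dd(\varphi-\varphi_j)$. Lemma \ref{lem:poincare} provides moderate functions $Z_{ij}$ with $\dd Z_{ij}+Z_{ij}\,\dd(\varphi-\varphi_j)=-\beta_{ij}$. The change of basis $\left(\begin{smallmatrix}1&Z\\0&1\end{smallmatrix}\right)$ removes $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}\textup{(1)}]
By Propositions \ref{prop:basis} and \ref{prop:split}, $\DR^a(\cV)$ is near $p$ a direct sum of complexes of rank one, with differentials $\dd+\dd\varphi_j$. Lemma \ref{lem:poincare} applies to each of them. At interior points, the ordinary Poincaré lemma applies.
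\end{proof}

\section{Duality and quadratic relations}\label{sec:global}

\subsection{Adapted triangulations}
In the diagonalizing basis and its dual, the horizontal sections of $\cV$ and $\cV^\vee$ are spanned by the $e^{-\varphi_j}$ and the $e^{\varphi_j}$ respectively. Hence, locally on $M$,
\begin{equation}\label{eq:dec}
\cV^a=\bigoplus_j\CC_{U_j},\qquad\cV^{\vee b}=\bigoplus_j\CC_{U'_j},
\end{equation}
and the pairing is diagonal. The open sets $U_j$ and $U'_j$ contain the interior of the chart. By Lemma \ref{lem:sides}, applied to $\varphi_j$ or $-\varphi_j$, they meet $\partial M$ along the two sides of a locally flat hypersurface.

Let $\St\sigma$ denote the open star of a simplex $\sigma$. Call a triangulation of $(M,\partial M)$ with $C^1$ simplices \emph{adapted} if, for both choices of $(a,b)$, each star carries such a decomposition in which the $U_j$ and $U'_j$ are unions of open simplices. Barycentric subdivision preserves this property.

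We use the following theorem \cite{CP} (see also \cite{OS}). \emph{A compact subanalytic subset of a Euclidean space has a triangulation with $C^1$ simplices in which finitely many given subanalytic subsets are unions of open simplices.} It applies to $M$, embedded by means of finitely many analytic charts and $C^1$ semialgebraic cut-off functions. Cover $M$ by the interiors of finitely many compact subanalytic sets $K$ near which \eqref{eq:dec} holds. Triangulate compatibly with $\partial M$ and all the sets $K\cap U_j$ and $K\cap U'_j$, and subdivide until each star lies in some $K$. This gives an adapted triangulation $\mathcal T_0$.

Let $\mathcal T$ be its barycentric subdivision. A closed simplex $[\hat\sigma_0,\dots,\hat\sigma_k]$ of $\mathcal T$, with $\sigma_0<\dots<\sigma_k$, lies in the star of $\sigma_0$ for $\mathcal T_0$, and is a retract of a neighbourhood contained in that star. The complement of $U_j$ is closed in the star, so the open simplices $\sigma_i$ that it contains form an initial segment. It therefore meets $[\hat\sigma_0,\dots,\hat\sigma_k]$ along a face. This proves the first property in Theorem \ref{th:main}(3).

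\subsection{Perfectness of the pairings}

\begin{lemma}\label{lem:star}
Let $\Omega=\St\sigma$ be a star of an adapted triangulation, and let $\CC_U$, $\CC_{U'}$ be corresponding summands of \eqref{eq:dec} on $\Omega$. The three spaces
\[
H^k(\Omega,\CC_{U'}),\qquad H_k(\Omega;\CC_U),\qquad H_c^{2n-k}(\Omega,\CC_U)
\]
have dimension one if $k=0$ and $U'=\Omega$, and are zero otherwise.
\end{lemma}

\begin{proof}
Put $Z=\Omega\smallsetminus U'$ and $\partial U=U\cap\partial M$. The first space is $H^k(\Omega,Z)$. The second is $H_k(U,\partial U)$, since $\CC_U$ has a non-zero section on the image of a simplex only if that image lies in $U$. The third is $H^{2n-k}_c(U)\simeq H_k(U,\partial U)$, by Lefschetz duality.

The inclusion of the interior of a topological manifold with boundary is a homotopy equivalence. Now $U$ and $\Omega$ are such manifolds, with the same interior. By Lemma \ref{lem:sides}, $Z$ is also one, with interior $\partial U$. Hence $H_k(U,\partial U)=H_k(\Omega,Z)$.

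Finally, $\Omega$ is star-shaped about $\hat\sigma$. So is $Z$ if it is not empty, being a closed union of open simplices of $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}\textup{(2)}]
The dualizing complex of $M$ is $j_!\CC[2n]$, so $H^k(\Omega,R\mathcal Hom(\CC_U,j_!\CC))$ is dual to $H_c^{2n-k}(\Omega,\CC_U)$. By Lemma \ref{lem:star}, the map from $H^k(\Omega,\CC_{U'})$ to this space is either a map between zero spaces, or a map between lines with $k=0$. In the latter case it is non-zero, as one sees on $M^\circ$. This suffices, because the stars of the iterated subdivisions of $\mathcal T$ form a basis of the topology.
\end{proof}

\begin{prop}\label{prop:perfect}
The pairings $\sS$, $\sP$ and $\sP'$ are perfect pairings of finite-dimensional spaces.
\end{prop}

\begin{proof}
By Theorem \ref{th:main}(1), integration defines for every open set $\Omega\subset M$ two maps
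\[
H^k(\Omega,\cV^{\vee b})\to H_k(\Omega;\cV^a)^\vee,\qquad H^k(\Omega,\cV^{\vee b})\to H^{2n-k}_c(\Omega,\cV^a)^\vee .
\]
If $\Omega$ is a star, they are isomorphisms. Indeed, in the only non-zero case of Lemma \ref{lem:star}, the generator of $H^0$ pairs non-trivially with an interior point, and with a top-degree form of integral $1$ supported in the interior.

Both maps come from maps of complexes that are natural in $\Omega$. They are therefore compatible, up to sign, with the Mayer--Vietoris sequences (see Section \ref{app:chains} for chains). The intersection of two stars is a star or is empty. By the five lemma and induction on the number of stars, both maps are isomorphisms of finite-dimensional spaces on every union of stars, and in particular on $M$. The case of $\sP'$ is that of $\sP$ for $\cV^\vee$, with $a$ and $b$ exchanged.
\end{proof}

\subsection{Computation on dual cells}
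Fix an adapted triangulation, and cover $M$ by the stars of its vertices. The non-empty intersections are the sets $\St\sigma$, on which $\cV^{\vee b}$ has no higher cohomology by Lemma \ref{lem:star}. Hence $H^r_b(\cV^\vee)$ is computed by \v Cech cocycles $c=(c_\sigma)_{\dim\sigma=r}$, with $c_\sigma\in\Gamma(\St\sigma,\cV^{\vee b})$. A closed form $\omega$ and a cocycle $c$ define the same class when
\[
\omega-c=\mathrm D\xi
\]
for some cochain $\xi$ of the \v Cech--de Rham complex of $\DR^b(\cV^\vee)$. We use the notation of Section \ref{app:cells}.

Since $\sigma^*\subset\St\sigma$, the chain $c^*=\sum\sigma^*\otimes c_\sigma$ is defined. By \eqref{eq:boundary}, $c\mapsto c^*$ is a chain map up to sign. It induces a map
\[
\Pi\colon H^r_b(\cV^\vee)\to H_{2n-r}^b(\cV^\vee).
\]

\begin{lemma}\label{lem:two}
Let $\omega$ and $c$ be as above. For every closed form $\eta$ of degree $2n-r$ in $\Gamma(M,\DR^a(\cV))$, and every simplicial $r$-cycle $\alpha=\sum\tau\otimes v_\tau$ with coefficients in $\cV^a$,
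\begin{equation}\label{eq:two}
(2\pi\ii)^n\,\sS(\eta,\omega)=\sP'(c^*,\eta),\qquad\sP(\alpha,\omega)=(-1)^r\,\sB(\alpha,c^*).
\end{equation}
\end{lemma}

\begin{proof}
The scalar cochains $(\eta\,|\,\xi)$ and $(v_\tau\,|\,\xi)$ have rapid decay, so they are smooth and vanish on $\partial M$.

We have $(\eta\,|\,\omega)-(\eta\,|\,c)=\pm\mathrm D(\eta\,|\,\xi)$. Apply Lemma \ref{lem:stokes} to the fundamental chain $[M]$, whose boundary lies in $\partial M$. We get
\[
\int_M(\eta\,|\,\omega)=\sum_\sigma\int_{\sigma^*}(\eta\,|\,c_\sigma),
\]
which is the first identity. Applied to a simplex $\tau$, the same lemma gives
\[
\int_\tau(v_\tau\,|\,\omega)-(v_\tau\,|\,c_\tau)(\hat\tau)=I_{\partial\tau}(v_\tau\,|\,\xi).
\]
Now sum over $\tau$. The faces contained in $\partial M$ contribute zero, and the others cancel because $\alpha$ is a cycle. This gives the second identity.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:main}]
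By Proposition \ref{prop:perfect}, the first identity in \eqref{eq:two} shows that $\Pi$ is an isomorphism, and that it does not depend on the adapted triangulation. So every class in $H^b_{2n-r}(\cV^\vee)$ contains a dual cycle. Exchanging $(\cV,a)$ and $(\cV^\vee,b)$, we see that every class in $H_r^a(\cV)$ contains a dual cycle for $\mathcal T_0$, which is a simplicial cycle for $\mathcal T$.

The second identity, for $\mathcal T$, now shows that $\sB$ depends only on homology classes and is perfect. In terms of matrices, \eqref{eq:two} reads
\[
(2\pi\ii)^n\,\sS={}^t\sP'\cdot\Pi,\qquad\sP=(-1)^r\,\sB\cdot\Pi .
\]
Eliminating $\Pi$ gives \eqref{eq:quad}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mid}]
Each of $\sS$, $\sP$, $\sP'$ comes in two perfect versions, according to the choice of $(a,b)$. The two versions agree when both arguments have rapid decay. Thus the maps from rapid decay to moderate growth in the two arguments are transposes of each other, and their images are perfectly paired.

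The isomorphisms $\Pi$ for the two growth conditions are given by the same formula, so they induce an isomorphism of the middle spaces. By \eqref{eq:two}, $\sB$ then also induces a perfect pairing of the middle spaces, and both identities hold there. Hence \eqref{eq:quad} holds for the middle pairings. Finally, $\pm$-symmetry gives $\sP'=\pm\sP_{2n-r}$.
\end{proof}

\appendix
\section{Chains and dual cells}

\subsection{Singular chains with coefficients in a sheaf}\label{app:chains}
Barycentric subdivision and its homotopy to the identity do not enlarge the image of a simplex. They therefore act on chains with coefficients in any sheaf, and the usual proof gives the Mayer--Vietoris sequence for $H_\bullet(\Omega;\cF)$.

For constant coefficients, $C^1$ simplices compute the singular homology of open subsets of $M$ and of $\partial M$, as we used in Lemma \ref{lem:star}. The proof is the same as for manifolds: a coordinate box is smoothly contractible, and so is its intersection with $\partial M$ when non-empty.

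One may define $H^a_r(\cV)$ with continuous or piecewise smooth simplices instead, or with sheaves of chains as in \cite{Hien,FSY}. On a star, and with compact supports, each variant gives $H_r(U,\partial U)$ for a summand $\CC_U$. The induction in Proposition \ref{prop:perfect} then shows that the comparison maps are isomorphisms on $M$.

\subsection{Stokes' formula for \v Cech--de Rham cochains}\label{app:cells}
Orient the simplices of a triangulation, giving the vertices the positive orientation. Let $\delta$ be the transpose of the simplicial boundary $\partial$. For a face $\sigma$ of $\tau$, the cell $\tau/\sigma$ dual to $\sigma$ in $\tau$ is the chain defined recursively by
\[
\sigma/\sigma=\hat\sigma,\qquad\tau/\sigma=\hat\tau*\bigl((\partial\tau)/\sigma\bigr)\quad(\tau\ne\sigma).
\]
Here $*$ denotes the cone, the symbol $/$ is extended bilinearly, and $\tau/\sigma=0$ if $\sigma$ is not a face of $\tau$.

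The barycentric subdivision of $\tau$ obeys the same recursion. Hence it is the sum of the $\tau/v$ over the vertices $v$, and $(\tau/\sigma)\times\sigma$ has the orientation of $\tau$. In particular $\sigma^*=[M]/\sigma$. For $q=\dim\tau-\dim\sigma\ge1$, we have
\begin{equation}\label{eq:boundary}
\partial(\tau/\sigma)=(\partial\tau)/\sigma+(-1)^q\,\tau/\delta\sigma .
\end{equation}
For $q=1$ this is $\partial[\hat\tau,\hat\sigma]=\hat\sigma-\hat\tau$. The general case follows by induction from $\partial(\hat\tau*\gamma)=\gamma-\hat\tau*\partial\gamma$ and $\partial^2=0$.

A \v Cech--de Rham cochain of degree $k$ is a family $\xi=(\xi_\sigma)$, where $\xi_\sigma$ is a form of degree $k-\dim\sigma$ on $\St\sigma$. We extend $\sigma\mapsto\xi_\sigma$ linearly and set
\[
(\mathrm D\xi)_\sigma=\dd\xi_\sigma+(-1)^{k+1-\dim\sigma}\xi_{\partial\sigma},
\]
with $\nabla$ in place of $\dd$ for twisted forms. A global form is regarded as the cochain of its restrictions to the stars of the vertices. For a $k$-simplex $\tau$ and a smooth scalar cochain $\xi$ of degree $k$ defined near $\tau$, put
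\[
I_\tau(\xi)=\sum_\sigma\int_{\tau/\sigma}\xi_\sigma .
\]
This equals $\int_\tau\xi$ for a global form, and $\xi_\tau(\hat\tau)$ for a \v Cech cochain of functions.

\begin{lemma}\label{lem:stokes}
If $\xi$ has degree $\dim\tau-1$, then $I_\tau(\mathrm D\xi)=I_{\partial\tau}(\xi)$.
\end{lemma}

\begin{proof}
By Stokes' formula and \eqref{eq:boundary},
\[
\sum_\sigma\int_{\tau/\sigma}\dd\xi_\sigma=I_{\partial\tau}(\xi)-\sum_{\sigma'}(-1)^{\dim\tau-\dim\sigma'}\int_{\tau/\sigma'}\xi_{\partial\sigma'} .\qedhere
\]
\end{proof}

\end{document}
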